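\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\M}{\mathcal{M}}

\begin{document}

\title{Maximizing random walks with asymmetric steps and the best constant in Bentkus' inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For all $a,b>0$, all $n$ and all real $x$, we find the largest probability with which a martingale starting at $0$, with differences in $[-a,b]$, can visit $[x,\infty)$ within $n$ steps. We also construct a random walk attaining it. The case $a=b$ is due to Bentkus and Dzindzalieta. We then allow the bounds to vary, $-p_k\le X_k\le 1-p_k$. Here Bentkus bounded the tail probability by a constant multiple of a binomial tail, and showed that the best constant lies between $2$ and $e$. We prove that it equals $2$. Both results hold for super-martingales.
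\end{abstract}

\section{Introduction and results}

Let $W_n=(M_0,\dots,M_n)$, $M_0=0$, be a random walk whose steps $X_k=M_k-M_{k-1}$ are martingale differences with respect to a filtration $(\F_k)$. Fix $0<p<1$, put $q=1-p$, and write $W_n\in\M_p$ if $-p\le X_k\le q$ for all $k$. Our first aim is to compute
\begin{equation}\label{problem}
D_n(x)=\sup_{W_n\in\M_p}\P\Big\{\max_{0\le k\le n}M_k\ge x\Big\},\qquad x\in\R .
\end{equation}
Division by $a+b$ reduces the condition $-a\le X_k\le b$ to this one, with $p=a/(a+b)$. Clearly $D_n(x)=1$ for $x\le0$ and $D_n(x)=0$ for $x>nq$.

For $p=1/2$ the answer is known. In the normalization $|X_k|\le1$, Bentkus \cite{Ben01} found it for integer $x$, and Dzindzalieta \cite{Dzi13} for all $x$. Kato \cite{Kat19} treated two integer barriers, again with $|X_k|\le 1$. A related Bellman equation, for binary options in a multiplicative model, was studied by Smirnov and Zanochkin \cite{SZ21}, who give properties of its solution and a numerical algorithm.

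For $p\ne1/2$ and general $n$ we know only of upper bounds. The exponential bound of Hoeffding \cite{Hoe63} was refined by Talagrand \cite{Tal95} for independent steps, and by Bentkus \cite{Ben04} for martingales. To state the last result, let $G_n(k)$ be the probability of at least $k$ successes in $n$ independent trials with success probability $p$. Extend $G_n$ from $\Z$ to $\R$ by linear and by log-linear interpolation: for $k\in\Z$ and $0<\alpha<1$,
\begin{align*}
G_n^\diamond(k+\alpha)&=(1-\alpha)G_n(k)+\alpha G_n(k+1),\\
G_n^\circ(k+\alpha)&=G_n(k)^{1-\alpha}\,G_n(k+1)^{\alpha}.
\end{align*}
By \cite[Theorem 1.2]{Ben04}, if $-p_k\le X_k\le1-p_k$ for nonrandom $p_k$ with average $p$, then
\begin{equation}\label{bentkus}
\P\{M_n\ge x\}\le e\,G_n^\circ(x+np).
\end{equation}
Bentkus noted that the best constant lies between $2$ and $e$. The inequality is used, for example, to compute $P$-values in Bell tests \cite{EW15}. Our second aim is to find the best constant.

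We now define a walk $RW_n\in\M_p$ for a target $x>0$. It stays at $x$ once it gets there. Suppose that its distance to $x$ is $d>0$ and that $m\ge1$ steps remain. Let $\alpha=\{d+mp\}$ be the fractional part of $d+mp$, and put
\begin{equation}\label{rule}
s_r=\min\{d,q\},\qquad
s_l=\begin{cases}p-\alpha&\text{if }\alpha<p,\\ p&\text{if }\alpha\ge p.\end{cases}
\end{equation}
The next step is $s_r$ with probability $s_l/(s_l+s_r)$, and $-s_l$ otherwise.

\begin{theorem}\label{main}
For all $0<p<1$, $n\ge0$ and $x>0$,
\[
D_n(x)=\P\{RW_n\text{ is at $x$ at time $n$}\}.
\]
The supremum in \eqref{problem} does not change if super-martingales with $-p\le X_k\le q$ are admitted.
\end{theorem}

The value can be expressed through binomial tails. Call a walk \emph{bold} if it uses $s_r=\min\{d,q\}$ and $s_l=p$ until it reaches $x$. Let $f_t$ be the probability that the bold walk first reaches $x$ at time $t$, and put $H_n(x)=f_1+\dots+f_n$. The $f_t$ are determined by the triangular system
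\begin{equation}\label{triangular}
\sum_{s=1}^t f_s\,G^\diamond_{t-s}(j_t-x-sp)=G_t(j_t),\qquad j_t=\lceil x+tp\rceil,\quad t\ge1 .
\end{equation}
Let $0<x\le nq$ and $\alpha=\{x+np\}$. If $\alpha=0$ or $\alpha\ge p$, then
\begin{equation}\label{formula1}
D_n(x)=H_n(x).
\end{equation}
If $0<\alpha<p$, put $c=p-\alpha$, $\rho=c/(c+q)$, $h=\lceil x/q\rceil-1$ and $z=x-hq$. Then
\begin{equation}\label{formula2}
D_n(x)=(1-\rho)\sum_{i=0}^{h-1}\rho^iH_{n-i-1}(x-iq+c)
+\rho^h\,\frac{c+zH_{n-h-1}(z+c)}{c+z}.
\end{equation}

The walk of \cite{Dzi13} shortens steps in either direction in order to make $d+mp$ an integer. For general $p$ this is not optimal. If $p=1/3$, $n=3$ and $x=2/3$, such a first step gives at most $\frac12D_2(\frac13)+\frac12D_2(1)=\frac5{12}$, whereas $D_3(\frac23)=\frac49$.

As in \cite{Ben01,Dzi13}, we argue by induction and use supporting lines. In place of the piecewise convexity used in \cite{Dzi13}, we prove convexity along unions of two arithmetic progressions (Lemma~\ref{two}) and monotonicity of certain chords (Lemma~\ref{chords}).

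\subsection{An extension to varying bounds}

In the next theorem the bounds may depend on time and on the past.

\begin{theorem}\label{const}
Let $p_k\in[0,1]$ be $\F_{k-1}$-measurable, with $p_1+\dots+p_n=np$ for a nonrandom $p\in(0,1)$. Let $(M_k)$ be a super-martingale with $M_0=0$ and $-p_k\le X_k\le1-p_k$. Then, for all $x\in\R$ and $y=x+np$,
\begin{align}
\P\Big\{\max_{0\le k\le n}M_k\ge x\Big\}&\le\tfrac53G_n^\diamond(y)+\tfrac13G_n^\diamond(y+1),\label{lin}\\
\P\Big\{\max_{0\le k\le n}M_k\ge x\Big\}&\le2\,G_n^\circ(y).\label{loglin}
\end{align}
For each fixed $p$, the smallest constant that can replace $e$ in \eqref{bentkus} for all $n$ and $x$ is $2$.
\end{theorem}

For example, let $Y_k\in[0,1]$ be adapted, with $\sum_{k\le n}\E(Y_k|\F_{k-1})\le np$. Let $B$ be binomial with parameters $n$ and $p$. Then
\[
\P\{Y_1+\dots+Y_n\ge j\}\le2\,\P\{B\ge j\}-\tfrac13\P\{B=j\},\qquad j\in\Z .
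\]
Indeed, the predictable variables
\[
p_k=\max\{\E(Y_k|\F_{k-1}),\ np-p_1-\dots-p_{k-1}-(n-k)\}
\]
lie in $[0,1]$ and sum to $np$, so \eqref{lin} applies to $X_k=Y_k-p_k$.

We do not determine the exact supremum for a given nonconstant sequence $(p_k)$. Nor do we claim that $2$ is the best constant for tails of sums of independent variables.

\section{From one step to maximal inequalities}

Both proofs use the following standard stopping argument; compare \cite[Section 2]{Dzi13}.

\begin{lemma}\label{stop}
Let $(N_k)_{k\le n}$ be a sub-martingale with values in $[0,1]$ such that $N_k=0$ whenever $M_k\ge x$. Then $\P\{\max_{k\le n}M_k\ge x\}\le1-\E N_0$.
\end{lemma}

\begin{proof}
With $\tau=\min\{k:M_k\ge x\}$ we have $\E N_0\le\E N_{\tau\wedge n}\le\P\{\tau>n\}$.
\end{proof}

To check the sub-martingale property, we bound a function from below by a nondecreasing affine one. In particular, let $-a\le X\le1-a$ and $\E X\le0$. If $f$ is concave and nondecreasing on $[d-1+a,d+a]$, then comparison with its chord gives
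\begin{equation}\label{chord}
\E f(d-X)\ge af(d-1+a)+(1-a)f(d+a).
\end{equation}

\section{Proofs}

We write $z^+=\max\{z,0\}$.

\subsection{The maximizing walk}

Let $U_n(d)$ be the probability that $RW_n$ fails to reach a target at distance $d>0$, and put $U_n(d)=0$ for $d\le0$. Then $U_0(d)=1$ for $d>0$, and
\begin{equation}\label{rec}
U_{n+1}(d)=\ell_{n,d}(d),\qquad d>0 .
\end{equation}
Here $\ell_{n,d}$ is the affine function that agrees with $U_n$ at $(d-q)^+$ and $d+s_l$, and $s_l$ is given by \eqref{rule} with $m=n+1$. Our task is to show that $U_n\ge\ell_{n,d}$ on $[d-q,d+p]$.

Put $L_n=nq+\Z$. Call a positive point \emph{$n$-regular} if it lies in $L_n-\delta$ for some $\delta\in[0,q]$. The other positive points have the form $k+\gamma$ with $k\in L_n$ and $0<\gamma<p$. If $d\in L_{n+1}-\delta$, then $d-q$ and $d+p$ lie in $L_n-\delta$. At $(n+1)$-regular points $s_l=p$, so there $U_{n+1}=TU_n$, where
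\[
Tf(d)=\begin{cases}\dfrac d{d+p}\,f(d+p),&0\le d\le q,\\[2mm]
pf(d-q)+qf(d+p),&d>q.\end{cases}
\]
A function on a discrete set is called concave if its linear interpolation is concave.

\begin{lemma}\label{two}
Let $0\le\delta_1<\delta_2\le q$. Let $F_n$ and $E_n$ be the sets of positive points of $L_n-\delta_1$ and $L_n-\delta_2$ respectively. Then $U_n$ is concave and nondecreasing on $\Gamma_n=\{0\}\cup E_n\cup F_n$.
\end{lemma}

\begin{proof}
The operator $T$ does not preserve concavity, so we prove a stronger statement. Put $\delta=\delta_2-\delta_1\in(0,q]$. The points of $E_n$ and $F_n$ alternate, and the successor of $y\in F_n$ is $y+1-\delta$. Write $r_z(d)=\min\{d,z\}$. Let $K_n$ be the convex cone of functions on $\Gamma_n$ generated by
\[
r_z\quad(z\in E_n),\qquad g_y=q\,r_y+p\,r_{y+1-\delta}\quad(y\in F_n).
\]
Its elements are concave and nondecreasing, and
\begin{equation}\label{pair}
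a\,r_y+b\,r_{y+1-\delta}\in K_n\qquad\text{if }y\in F_n\text{ and }0\le pa\le qb .
\end{equation}
On $\Gamma_0$ we have $U_0=r_z/z$ with $z=1-\delta_2\in E_0$. It therefore suffices to show that $T$ maps each generator of $K_n$ into $K_{n+1}$.

Let $u<v$ be the two points of $\Gamma_n$ in $(0,1]$. For $z\ge v$, at the positive points $d$ of $\Gamma_{n+1}$,
\begin{equation}\label{generic}
Tr_z=q\,r_{z-p}+p\,r_{z+q}.
\end{equation}
For $d>q$ this is immediate. For $d\le q$ we have $d+p\le v\le z$, and both sides equal $d$. Thus a generator whose indices $z$ all satisfy $z\ge v$ and $z>p$ is mapped into $K_{n+1}$; for such $g_y$ we get $Tg_y=qg_{y-p}+pg_{y+q}$.

Next we compute $Tr_u$. It equals $u-p$ at $u-p$, and $(v-p)u/v$ at $v-p$, when these points are positive. It equals $u$ from $u+q$ on. Put $w=1+u-v$ and $\theta=u/(vw)$. Since $vw-u=(1-v)(v-u)$, we have $\theta\le1$. Taking differences of successive slopes, we find that on $\Gamma_{n+1}$
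\begin{align*}
\text{(i)}\quad Tr_u&=\Big(1-\frac pv\Big)r_{u-p}+\frac p{vw}\big((1-v)r_{v-p}+u\,r_{u+q}\big)&&\text{if }p<u,\\
\text{(ii)}\quad Tr_u&=\theta\big((w-p)r_{v-p}+p\,r_{u+q}\big)&&\text{if }u\le p<v,\\
\text{(iii)}\quad Tr_u&=\frac u{u+q}\,r_{u+q}&&\text{if }v\le p.
\end{align*}

\textbf{Case $u\in E_n$.} Then $v\in F_n$ and $w=1-\delta$. In (i) we have $p(1-v)\le qu$, and in (ii) we have $0\le w-p\le q$. So $Tr_u\in K_{n+1}$ by \eqref{pair}. In (iii) this is clear. The only remaining generator is $g_v=qr_v+pr_{u+1}$ when $v\le p$. Then $u+q$ is the first positive point of $\Gamma_{n+1}$, so $r_{v-p}=\frac{v-p}{u+q}r_{u+q}$ at all its positive points. By \eqref{generic},
\[
Tg_v=p\,g_{v+q}+q\Big(p-\frac{q(p-v)}{u+q}\Big)r_{u+q}\in K_{n+1}.
\]

\textbf{Case $u\in F_n$.} Then $v=u+1-\delta>p$, and the only remaining generator is $g_u$. We have
\[
Tg_u=q\,Tr_u+pq\,r_{v-p}+p^2r_{v+q}.
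\]
In both (i) and (ii) this contains $pq\theta\,r_{u+q}+p^2r_{v+q}$, which lies in $K_{n+1}$ because $\theta\le1$. In (i) the rest is $a\,r_{u-p}+b\,r_{v-p}$ with $0\le a=q(1-p/v)\le q^2$ and $b\ge pq$, so \eqref{pair} applies. In (ii) the rest is $q(\theta w+p-\theta p)r_{v-p}$, with a positive coefficient and $v-p\in E_{n+1}$.
\end{proof}

To handle the points that are not regular, first note that
\begin{equation}\label{idle}
U_{n+1}=U_n\quad\text{on }L_n .
\end{equation}
For $n=0$ both sides equal $1$ at the positive integers. The general case follows by applying $T$, since a positive point of $L_{n+1}$ is both $(n+1)$-regular and $(n+2)$-regular. It follows that for positive $k\in L_n$
\begin{equation}\label{collinear}
U_n\text{ is affine on the set }\{(k-q)^+,\,k,\,k+p\}.
\end{equation}
This is trivial for $n=0$, and for $n\ge1$ it follows from \eqref{rec} and \eqref{idle}.

Let $U_n[y,z]$ be the slope of the chord of $U_n$ over $[y,z]$. For positive $k\in L_n$ and $q\le s\le1$, put
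\[
A_n(k,s)=U_n[(k-s)^+,k].
\]
If $k\in L_{n+1}$, $0\le\gamma\le p$ and $k+\gamma>0$, then
\begin{equation}\label{irr}
U_{n+1}(k+\gamma)=U_n(k+p)-(p-\gamma)A_n(k+p,1-\gamma).
\end{equation}
For $\gamma<p$ this is \eqref{rec}, and for $\gamma=p$ it is \eqref{idle}.

\begin{lemma}\label{chords}
Let $k\in L_n$.
\begin{itemize}
\item[(a)] If $k>0$, then $A_n(k,s)$ is nondecreasing in $s\in[q,1]$.
\item[(b)] If $k>0$ and $0<\gamma<p$, then $U_n[k,k+\gamma]\ge A_n(k,1-\gamma)$.
\item[(c)] If $k+p>0$, then $U_n$ lies on or above its chord over $[k^+,k+p]$.
\end{itemize}
\end{lemma}

\begin{proof}
For $n=0$ all slopes in (a) and (b) vanish except $A_0(1,1)=1$, and (c) is clear. Assume the lemma for $n$, and let $k\in L_{n+1}$ with $k+p>0$. Let $\ell$ be the affine function agreeing with $U_n$ at $(k-q)^+$ and $k+p$. Its slope is $\kappa=A_n(k+p,1)$. By \eqref{rec} and \eqref{idle}, $U_{n+1}=\ell$ at $(k-q)^+$, $k^+$ and $k+p$. By \eqref{irr} and (a), $U_{n+1}\ge\ell$ on $[k^+,k+p]$. This proves (c).

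If $0<k\le q$, then $A_{n+1}(k,s)=\kappa$ for all $s$. So (a) holds, and (b) follows from (c).

Now let $k>q$, and put $l=k-q\in L_n$. For $s\in[q,1]$ and $t=\min\{s,k\}$ we have
\[
U_{n+1}(k-t)=U_n(l)-(t-q)A_n(l,s).
\]
For $s<k$ this is \eqref{irr} at the point $(k-1)+(1-s)$. For $s\ge k$ both sides vanish. Since $U_{n+1}(k)=U_n(l)+q\kappa$, we obtain
\begin{equation}\label{Arec}
A_{n+1}(k,s)-\kappa=\Big(1-\frac qt\Big)\big(A_n(l,s)-\kappa\big).
\end{equation}
By the induction hypothesis, and by Lemma~\ref{two} with $\delta_1=0$ and $\delta_2=q$,
\[
A_n(l,s)\ge A_n(l,q)\ge U_n[l,l+1]=\kappa .
\]
Both factors in \eqref{Arec} are thus nonnegative and nondecreasing in $s$, which proves (a).

For (b), take $s=1-\gamma$ and note that $\kappa=\gamma\,U_n[l,l+\gamma]+sA_n(l+1,s)$. By \eqref{irr}, the induction hypothesis and \eqref{Arec},
\begin{align*}
U_{n+1}[k,k+\gamma]-\kappa
&=\frac{p-\gamma}\gamma\big(\kappa-A_n(l+1,s)\big)\\
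&=\Big(1-\frac qs\Big)\big(U_n[l,l+\gamma]-\kappa\big)\\
&\ge\Big(1-\frac qs\Big)\big(A_n(l,s)-\kappa\big)\ \ge\ A_{n+1}(k,s)-\kappa.\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Fix $d>0$ and write $\ell=\ell_{n,d}$. We show that $\ell$ is nondecreasing and that $U_n\ge\ell$ on $I=[(d-q)^+,d+p]$.

\textbf{Case 1: $d$ is $(n+1)$-regular.} Then $\ell$ is the chord over $I$, and both endpoints of $I$ lie in $\{0\}\cup(L_n-\delta)$ for one $\delta\in[0,q]$. By Lemma~\ref{two}, $\ell$ is nondecreasing and $U_n\ge\ell$ at every $n$-regular point of $I$. Any other positive point of $I$ lies in an interval $[k^+,k+p]\subset I$ with $k\in L_n$. The endpoints of that interval are $n$-regular or zero, so Lemma~\ref{chords}(c) gives $U_n\ge\ell$ on it.

\textbf{Case 2: $d$ is not $(n+1)$-regular.} Put $k=d+s_l\in L_n$, $\gamma=p-s_l\in(0,p)$ and $s=1-\gamma$. Then $I=[(k-s)^+,k+\gamma]$ and $\ell(k)=U_n(k)$. The slope of $\ell$ is $A_n(k,s)\ge A_n(k,q)\ge0$. We split $I$ into three parts.
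\begin{itemize}
\item A point of $[(k-s)^+,(k-q)^+]$ has the form $(k-s')^+$ with $q\le s'\le s$. There $U_n\ge\ell$, because $A_n(k,s')\le A_n(k,s)$.
\item The positive points of $[(k-q)^+,k]$ are $n$-regular. By Lemma~\ref{two}, at these points $U_n$ is at least its chord over $[(k-q)^+,k+p]$. By \eqref{collinear}, this chord meets $\ell$ at $k$ and has slope $A_n(k,q)\le A_n(k,s)$. So it is at least $\ell$ to the left of $k$.
\item For $0<\gamma'\le\gamma$, Lemma~\ref{chords} gives $U_n[k,k+\gamma']\ge A_n(k,1-\gamma')\ge A_n(k,s)$. So $U_n\ge\ell$ on $(k,k+\gamma]$.
\end{itemize}

In both cases, if $d<q$ then $\ell(0)=0$, so $\ell\le0=U_n$ on $[d-q,0]$. Hence, for $-p\le X\le q$ with $\E X\le0$,
\[
\E\,U_n(d-X)\ge\ell(d-\E X)\ge\ell(d)=U_{n+1}(d).
\]
For $d\le0$ the inequality $\E\,U_n(d-X)\ge U_{n+1}(d)$ is trivial. Thus $U_{n-k}(x-M_k)$ is a sub-martingale for every super-martingale with differences in $[-p,q]$. By Lemma~\ref{stop}, the probability of a visit is at most $1-U_n(x)$, and $RW_n$ attains this value.
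\end{proof}

\begin{proof}[Proof of \eqref{triangular}--\eqref{formula2}]
Let $(M_s)$ be the bold walk, and let $\tau$ be the time at which it reaches $x$. For $s<\tau$ the number $M_s+sp$ is an integer, and its next increment lies in $[0,1]$ and has conditional mean $p$. The function $G_m^\diamond$ is affine between consecutive integers, and $G_{m+1}(j)=pG_m(j-1)+qG_m(j)$. Hence $G^\diamond_{t-s}(j_t-M_s-sp)$, $0\le s\le t$, stopped at $\tau$, is a martingale. On $\{\tau>t\}$ its final value is $0$, since $M_t+tp\le j_t-1$. This gives \eqref{triangular}. The coefficient of $f_t$ there is $1-(j_t-x-tp)>0$.

Steps equal to $q$ or $-p$ do not change $\alpha$ in \eqref{rule}. So $RW_n$ is bold if $\alpha=0$ or $\alpha\ge p$, which gives \eqref{formula1}. Otherwise its first step to the left has length $c$ and makes $\alpha$ zero, and from then on the walk is bold. Conditioning on the time of that step gives \eqref{formula2}.
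\end{proof}

\subsection{The best constant}

For $0\le\mu\le m$, let $B_{m,\mu}$ be binomial with $m$ trials and mean $\mu$, with $B_{0,0}=0$. Let $S$ be the number of successes in $m$ independent trials, with possibly different success probabilities and $\E S=\mu$. We use three results of Hoeffding \cite{Hoe56} and one of Jogdeo and Samuels \cite{JS68}.
\begin{itemize}
\item[(H1)] $\P\{S\ge k\}\le\P\{B_{m,\mu}\ge k\}$ for integers $k\ge\mu+1$.
\item[(H2)] $\E g(S)\le\E g(B_{m,\mu})$ for convex $g$.
\item[(H3)] For any $g$ and fixed $m,\mu$, the maximum of $\E g(S)$ is attained at a choice of success probabilities in which those different from $0$ and $1$ are all equal.
\item[(JS)] If $S$ is binomial with integer mean $j$, then
\[
\P\{S<j\}+\tfrac13\P\{S=j\}\le\tfrac12 .
\]
\end{itemize}
By (H3), the inequality (JS) holds for every $S$ as above with integer mean. In particular,
\begin{equation}\label{median}
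\tfrac53\P\{S\ge j\}+\tfrac13\P\{S\ge j+1\}\ge1\qquad\text{if }\E S=j\in\Z .
\end{equation}
For integers $k$ and $1\le j\le m+1$, put
\[
Q_{m,\mu}(k)=\tfrac53\P\{B_{m,\mu}\ge k\}+\tfrac13\P\{B_{m,\mu}\ge k+1\},\qquad
\omega_{m,j}=1-Q_{m,j-1}(j).
\]
Add to $B_{m,\mu}$ one trial with success probability $a\in[0,1]$. Then (H1) gives
\begin{equation}\label{equalize}
aQ_{m,\mu}(k-1)+(1-a)Q_{m,\mu}(k)\le Q_{m+1,\mu+a}(k),\qquad k\ge\mu+a+1 .
\end{equation}
The case $a=0$ shows that $\omega_{m+1,j}\le\omega_{m,j}$. The first integer above the mean is in general not covered by \eqref{equalize}. The next lemma deals with it.

\begin{lemma}\label{first}
If $0\le\mu\le m$ and $j=\lfloor\mu\rfloor+1$, then $1-Q_{m,\mu}(j)\le(j-\mu)\,\omega_{m,j}$.
\end{lemma}

\begin{proof}
For $\mu=m$ this is an equality, so let $j\le m$. Write $\omega=\omega_{m,j}$. For fixed $j$ and $\mu\in[j-1,j]$, put
\[
f(\mu)=Q_{m,\mu}(j),\qquad g(\mu)=f(\mu)-1+(j-\mu)\omega .
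\]
Then $g(j-1)=0$, and $g(j)\ge0$ by \eqref{median}. With $t=\mu/m$,
\[
f'(\mu)=\frac53\binom{m-1}{j-1}t^{j-1}(1-t)^{m-j}+\frac13\binom{m-1}jt^j(1-t)^{m-j-1},
\]
where the second term is absent if $j=m$. This expression factors into affine functions that are nonnegative for $t\in[0,1]$, so it is log-concave.

Let $\pi_i=\P\{B_{m,j-1}=i\}$. At $\mu=j-1$ the first term of $f'$ equals $\frac53\pi_{j-1}$. By (JS), and since $\pi_j=\frac{j-1}j\pi_{j-1}$,
\[
\omega=2\,\P\{B_{m,j-1}\le j-1\}-1+\tfrac13\pi_j\le\tfrac43\pi_{j-1}+\tfrac13\pi_j\le f'(j-1).
\]
So the set where $g'=f'-\omega$ is nonnegative is an interval containing $j-1$. Thus $g$ first increases and then possibly decreases. It is nonnegative at both endpoints, hence on all of $[j-1,j]$.
\end{proof}

Given $0\le\mu\le m$, let $j=\lfloor\mu\rfloor+1$ and $\varepsilon=j-\mu\in(0,1]$. Define $V_{m,\mu}$ as the smallest concave function $V$ on $[0,\infty)$ such that
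\begin{equation}\label{constraints}
V(0)\ge0,\qquad V(\varepsilon)\ge\varepsilon\,\omega_{m,j},\qquad
V(k-\mu)\ge1-Q_{m,\mu}(k)
\end{equation}
for all integers $k\ge j+1$. By minimality, it vanishes at $0$ and is affine between consecutive points of $0,\varepsilon,\varepsilon+1,\dots$. It is at most $1$ and equals $1$ for large arguments, so it is nondecreasing. By Lemma~\ref{first}, the last inequality in \eqref{constraints} also holds for $k=j$. Put $V_{m,\mu}=0$ on $(-\infty,0)$.

\begin{lemma}\label{step}
Let $0\le a\le1$, $-a\le X\le1-a$ and $\E X\le0$. Then
\[
\E V_{m,\mu}(d-X)\ge V_{m+1,\mu+a}(d),\qquad d\in\R .
\]
\end{lemma}

\begin{proof}
We may assume $d>0$. Write $b=1-a$, $V=V_{m,\mu}$, $Q=Q_{m,\mu}$ and
\[
Pf(d)=af(d-b)+bf(d+a).
\]
Let $\bar V$ agree with $V$ on $[0,\infty)$ and be linear on $(-\infty,\varepsilon]$. It is concave and nondecreasing, and $\bar V\le V$. For integers $k\ge\mu+a+1$ with $k\ge j+1$, the inequality \eqref{equalize} gives
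\begin{equation}\label{far}
P\bar V(k-\mu-a)\ge1-aQ(k-1)-bQ(k)\ge1-Q_{m+1,\mu+a}(k).
\end{equation}
It suffices to find a concave function $Z$ on $[0,\infty)$ that satisfies $\E V(d-X)\ge Z(d)$ and the conditions \eqref{constraints} for the pair $(m+1,\mu+a)$.

\textbf{Case $a<\varepsilon$.} For the new pair, $j$ is unchanged and $\varepsilon$ becomes $\varepsilon-a$. Take $Z=P\bar V$. Then $\E V(d-X)\ge Z(d)$ by \eqref{chord}. On $[0,\varepsilon-a]$ we have $Z=V$. Hence $Z(0)=0$ and
\[
Z(\varepsilon-a)\ge(\varepsilon-a)\,\omega_{m,j}\ge(\varepsilon-a)\,\omega_{m+1,j}.
\]
The remaining conditions follow from \eqref{far}.

\textbf{Case $a\ge\varepsilon$.} For the new pair, $j$ becomes $j+1$ and $\varepsilon$ becomes $\varepsilon+b\le1$. Let $c\ge0$ be the drop in the slope of $\bar V$ at $\varepsilon$, and write
\[
\bar V(z)=c\min\{z,\varepsilon\}+f(z).
\]
The function $f$ is concave and nondecreasing, is linear on $(-\infty,\varepsilon+1]$, and has $f(0)=0$. For all real $z$ we have $V(z)\ge c\min\{z^+,\varepsilon\}+f(z)$. We claim that
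\begin{equation}\label{lift}
\E\min\{(d-X)^+,\varepsilon\}\ge\varepsilon\min\{d,1\}.
\end{equation}
If $d\le b$, then $d-X\le1$, and we use $\min\{z^+,\varepsilon\}\ge\varepsilon z$ for $z\le1$. If $d>b$, then by \eqref{chord} and $a\ge\varepsilon$ the left side is at least
\[
a\min\{d-b,\varepsilon\}+b\varepsilon\ge\varepsilon\min\{d-b,a\}+b\varepsilon=\varepsilon\min\{d,1\}.
\]
This proves \eqref{lift}. Therefore the concave function
\[
Z(d)=c\,\varepsilon\min\{d,1\}+Pf(d)
\]
satisfies $\E V(d-X)\ge Z(d)$.

On $[1,\infty)$ we have $Z=P\bar V$, so \eqref{far} gives the required conditions for $k\ge j+2$. On $[0,\varepsilon+b]$ the function $Z$ is linear, with $Z(0)=0$ and slope $c\varepsilon+f(1)=V(1)$. Finally,
\begin{align*}
V(1)&=\varepsilon V(\varepsilon)+(1-\varepsilon)V(\varepsilon+1)\\
&\ge1-\varepsilon Q(j)-(1-\varepsilon)Q(j+1)\ \ge\ 1-Q_{m+1,j}(j+1)=\omega_{m+1,j+1}.
\end{align*}
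The last inequality is \eqref{equalize} with $\varepsilon$ in place of $a$ and $k=j+1=\mu+\varepsilon+1$. So $Z(\varepsilon+b)\ge(\varepsilon+b)\,\omega_{m+1,j+1}$, as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{const}]
Write $\Pi=\P\{\max_{k\le n}M_k\ge x\}$, $\mu=np$, and $\mu_k=\mu-p_1-\dots-p_k$. Then $0\le\mu_k\le n-k$, and $\mu_k$ is $\F_{k-1}$-measurable.

\textbf{Proof of \eqref{lin}.} By Lemma~\ref{step}, $V_{n-k,\mu_k}(x-M_k)$ is a sub-martingale. Lemma~\ref{stop} gives $\Pi\le1-V_{n,\mu}(y-\mu)$. The right side of \eqref{lin} is $Q^\diamond(y)$, where $Q^\diamond$ is the linear interpolation of $Q_{n,\mu}$. So it suffices to show that
\begin{equation}\label{compare}
1-V_{n,\mu}(y-\mu)\le Q^\diamond(y).
\end{equation}
We already know this for integers $y>\mu$. Let $j=\lfloor\mu\rfloor+1$, and let $S$ be $B_{n,\mu}$ plus one independent trial with success probability $j-\mu$. Then \eqref{median} says that $Q^\diamond(\mu)\ge1$. Since $Q^\diamond$ is nonincreasing, \eqref{compare} holds for $y\le\mu$. Both sides are affine between consecutive points of $\mu,j,j+1,\dots$, so \eqref{compare} holds everywhere.

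\textbf{Proof of \eqref{loglin}.} The cases $y\le0$ and $y>n$ are trivial, and integer $y$ is covered by \eqref{lin}. Let $y=k+\alpha$ with $k\in\{0,\dots,n-1\}$ and $0<\alpha<1$. Put $G=G_n$ and $r=G(k+1)/G(k)\in(0,1)$. We must show that $\Pi\le2r^\alpha G(k)$. Binomial tails are log-concave on $\Z$ (see \cite[Lemma 4.1]{Ben04}), so $G(i+1)\le rG(i)$ for $i\ge k$.

Suppose first that $r\ge1/2$, and put $\lambda=\log(1/r)$. Hoeffding's lemma \cite{Hoe63} gives $1-\alpha+\alpha r\le r^\alpha e^{\lambda^2/8}$. Hence, by \eqref{lin},
\[
\Pi\le\frac{5+r}3\,(1-\alpha+\alpha r)\,G(k)
\le2r^\alpha G(k)\exp\Big\{\frac{\lambda^2}8-\frac{1-r}6\Big\}.
\]
We have $\lambda\le\log2$, and $\lambda\le2(1-r)\log2$ by convexity. So $\lambda^2\le1-r$, and the exponent is negative.

Suppose now that $r<1/2$. Here the convex comparison used in \cite{Ben04} is enough. Put $\varphi_{m,\nu}(z)=\E(z+B_{m,\nu}-\nu)^+\ge z^+$. Apply \eqref{chord} to the function $z\mapsto-\varphi_{m,\nu}(-z)$, and then use (H2). This shows that $\varphi_{n-i,\mu_i}(M_i+\mu-t)$, $0\le i\le n$, is a nonnegative super-martingale for every $t$. Hence, for integers $t<y$,
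\[
\Pi\le\frac{\E(B_{n,\mu}-t)^+}{y-t}=\frac1{y-t}\sum_{i>t}G(i).
\]
The choices $t=k-1$ and $t=k$ give $\Pi\le r^\alpha G(k)\min\{h_1(\alpha),h_2(\alpha)\}$, where
\[
h_1(\alpha)=\frac{r^{-\alpha}}{(1-r)(1+\alpha)},\qquad
h_2(\alpha)=\frac{r^{1-\alpha}}{(1-r)\alpha}.
\]
Both functions are log-convex. Put $\beta=r/(1-r)<1$. Then
\[
h_1(0)=h_2(1)=\frac1{1-r}\le2,\qquad
h_1(\beta)=h_2(\beta)=\Big(1+\frac1\beta\Big)^\beta\le2,
\]
the last step by Bernoulli's inequality. So $h_1\le2$ on $[0,\beta]$ and $h_2\le2$ on $[\beta,1]$. This proves \eqref{loglin}.

\textbf{Optimality.} Fix $p$ and $t>0$, and let $x=t\sqrt{npq}$. Take independent mean zero steps with values $q$ and $-p$, and stop the walk when it enters $[x,\infty)$. Let $\Phi$ be the standard normal distribution function. By Donsker's theorem and the reflection principle, $\P\{M_n\ge x\}\to2(1-\Phi(t))$ as $n\to\infty$. By the central limit theorem, $G_n^\circ(x+np)\to1-\Phi(t)$. So no constant below $2$ is possible.
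\end{proof}

\end{document}
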